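# Base change and exponentiability by ultraconvergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a square of toposes with enough points satisfies the Beck–Chevalley condition if and only if every ultraconvergence arrow across it has a connected space of factorizations. This extends to toposes Guitart's description of the exact squares of categories. From it we deduce characterizations of open, locally connected, proper and tidy geometric morphisms in terms of points and their ultraproducts. We then show that an arbitrary Grothendieck topos is exponentiable if and only if its own ultraproducts make it an ultracategory. For a topos with enough points the two results combine: it is exponentiable exactly when the multiplicator of its profunctorial algebra of points has connected fibres.

**Contents.** 1. Introduction · 2. Ultraconvergence for left exact functors · 3. Exact squares, pointwise · 4. Four classes of geometric morphisms · 5. Exponentiable toposes, algebraically · References · Appendices A, B

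## 1. Introduction

Barr's description of topological spaces by ultrafilter convergence [5] turns geometric properties into lifting and factorization properties. A continuous map is open when convergence to an image point can be lifted, and proper when limits can be lifted. A space is exponentiable when every iterated convergence passes through intermediate limits. Such criteria are central to monoidal topology [12].

This description has recently been categorified. Extending work of Makkai [16] and Lurie [15], the papers [9, 11, 20] reconstruct a topos with enough points from its *ultraconvergence space* of points; a version based on filters appears in [21]. Aristote and Tarantino [2] identify ultraconvergence spaces with lax algebras on profunctors, and propose to carry monoidal topology over to this setting.

The furthest step in that direction is due to Saadia and Yuksel [22], who describe étale, surjective, hyperconnected and localic morphisms, and embeddings. As far as we know, no such description was available for the classes that govern base change, or for exponentiability. We give one for each.

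### Exact squares and base change

A square of functors $xu\Rightarrow yv$ is *exact* in the sense of Guitart [10] when, for every arrow $x(b)\to y(c)$, the category of its factorizations through the square is connected. Toposes also carry a proarrow equipment, given by left exact functors [24]. Its exact squares are those whose base change transformation $x^*y_*\Rightarrow u_*v^*$ is invertible.

Our first main contribution is that Guitart's criterion holds for toposes with enough points, after two changes (Theorem 3.4 and Corollary 3.6). Arrows become ultraconvergence arrows. Connectedness acquires a topological meaning, since factorizations have ultraproducts of their own. No coherence or separation hypothesis is needed.

Figure 1 lists the consequences. Each entry in the last two columns holds if and only if the indicated class is nonempty, respectively connected, for every arrow of the indicated form.

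| Arrow | Class | Always nonempty | Always connected |
|---|---|---|---|
| $x(b)\rightsquigarrow(y(c_i))$ | factorizations (Cor. 3.6) | base change is monic | base change is invertible |
| $f(a)\rightsquigarrow(b_i)$ | forward lifts (Thm. 4.2) | $f$ is open | $f$ is locally connected |
| $b\rightsquigarrow(f(a_i))$ | backward lifts (Thm. 4.4) | $f$ is proper | $f$ is tidy |
| $x\rightsquigarrow(z_{ij})$ | interpolations (Thm. 5.7) | | the topos is exponentiable |

*Figure 1. Geometric properties in terms of convergence.*

### Exponentiable toposes as algebras

Day [6] identified the algebras of the filter monad with continuous lattices. Johnstone and Joyal [14] introduced continuous categories, and proved that a topos is exponentiable exactly when it is continuous.

Our second main contribution is that ultrafilters detect this property: *a Grothendieck topos is exponentiable if and only if it is an ultracategory under its own ultraproducts* (Corollary 5.4). This needs no points. When there are enough points, we deduce a two-dimensional version of the theorem of Möbus [17] and Pisani [19] on exponentiable spaces.

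### Content and contributions

- In Section 2, we let ultraconvergence arrows start from left exact functors, and classify them up to reindexing.
- In Section 3, we prove the criterion for exactness.
- In Section 4, we treat open, locally connected, proper and tidy morphisms.
- In Section 5, we prove the two characterizations of exponentiable toposes.

### Future work

We treat exponentiable toposes, but not exponentiable morphisms, for which we expect a Conduché condition with connected spaces of interpolations. It is also natural to ask whether base change for higher direct images is governed by the cohomology of the same spaces of factorizations.

## 2. Ultraconvergence for left exact functors

In this section we fix notation and introduce types of arrows. We work in ZFC with one universe, and *topos* means Grothendieck topos. A point is identified with its inverse image functor, so a geometric morphism $f$ sends a point $a$ to $f(a)=af^*$.

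### 2.1. Arrows

Families indexed by an ultrafilter are taken up to equality almost everywhere. If $\mu$ is an ultrafilter on $I$, a *map* $h\colon\nu\to\mu$ is a $\nu$-family in $I$ that pushes $\nu$ forward to $\mu$. We write
$$\int_{i:\mu}S_i=\operatorname*{colim}_{I_0\in\mu}\prod_{i\in I_0}S_i$$
for ultraproducts, $S^\mu$ for ultrapowers, and $\delta\colon S\to S^\mu$ for the diagonal. A map $h$ induces an injection $h^*\colon\int_{i:\mu}S_i\to\int_{l:\nu}S_{h(l)}$. Ultraproducts of sets along a sum $\sum_{i:\mu}\nu_i$ are identified with iterated ultraproducts.

Let $\mathrm{Lex}(\mathcal E)$ be the category of accessible left exact functors from a topos $\mathcal E$ to $\mathbf{Set}$. It is dual to the category of pro-objects of $\mathcal E$. Thus each of its objects has the form $\psi=\operatorname{colim}_\beta\mathcal E(U_\beta,-)$ for a diagram $U$ on a codirected poset, and each morphism can be represented levelwise [3, Exp. I, §8], [4, Appendix]. Pro-objects are used in a similar spirit in [15].

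**Definition 2.1.** Let $\psi\in\mathrm{Lex}(\mathcal E)$ and let $(z_i)_{i:\mu}$ be a family of points. An *arrow* $t\colon\psi\rightsquigarrow(z_i)_{i:\mu}$ is a natural transformation $\psi\Rightarrow\int_{i:\mu}z_i$. Equivalently, it is an element of
$$\lim_\beta\int_{i:\mu}z_i(U_\beta).\tag{1}$$

When $\psi$ is a point, these are the ultraconvergence arrows of [9, 20]. The usual operations extend as follows.

- The *reindexing* of $t$ along $h\colon\nu\to\mu$ is $t[h]=h^*\circ t$.
- The *sum* of a $\xi$-family of arrows $t_n$ out of $\psi$ is $(\int_{n:\xi}t_n)\circ\delta$.
- Let $\Psi\colon\mathcal F\to\mathcal G$ be accessible and left exact. The *composite* of $r\colon\phi\rightsquigarrow(y_k)_{k:\kappa}$ with arrows $s_k\colon y_k\Psi\rightsquigarrow(z_{kl})_{l:\nu_k}$ is
$$s\cdot r=\Big(\int_{k:\kappa}s_k\Big)\circ r\Psi\colon\ \phi\Psi\rightsquigarrow(z_{kl}).$$

**Example 2.2.** We will use three identifications.

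1. For a geometric morphism $f$, arrows $\psi f_*\rightsquigarrow(a_i)$ correspond to arrows $\psi\rightsquigarrow(f(a_i))$, by taking mates.
2. A point of $\mathcal E/V$ is a pair $(x,v)$ with $v\in x(V)$. An arrow $(x,v)\rightsquigarrow((z_i,v_i))$ is an arrow $t\colon x\rightsquigarrow(z_i)$ with $t(v)=(v_i)$.
3. An arrow between points, indexed by $\mu$, amounts to a geometric morphism out of the Artin gluing of $\int_\mu\colon\mathbf{Set}^I\to\mathbf{Set}$. Hence an arrow between points of a pullback of toposes is a compatible pair of arrows.

From the reconstruction theorem we need only full faithfulness.

**Theorem 2.3** ([9, Thm. 1.1]). *Let $Y$ be a separating set of points of a topos. A family of functions $y(U)\to y(V)$, for $y\in Y$, that commutes with all arrows between points of $Y$ comes from a unique morphism $U\to V$.*

### 2.2. Types

Let $P=(P_\beta)$ be a *pro-set*, that is, a diagram of sets on a codirected poset. An *ultrapoint* of $P$ is an element $e\in\lim_\beta P_\beta^\nu$, for some ultrafilter $\nu$. Ultrapoints are reindexed and summed levelwise. The *type* $\operatorname{tp}(e)$ is the ultrafilter of the Boolean algebra $\operatorname{colim}_\beta2^{P_\beta}$ formed by the classes of those $C\subseteq P_\beta$ that contain almost all values of $e_\beta$.

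Choose an element of $P_\beta$ for each $\beta\le\beta_0$, and an ultrafilter on these indices containing every principal down-set. The images of the chosen elements under the transition maps form an ultrapoint, which we call their *germ*. In the same way, by (1), points $z_\beta$ and elements of $z_\beta(U_\beta)$ have a germ $\psi\rightsquigarrow(z_\beta)$.

The next two lemmas are proved in Appendix A.

**Lemma 2.4.** *Let $P$ be a pro-set.*

1. *Every ultrafilter of $\operatorname{colim}_\beta 2^{P_\beta}$ is a type.*
2. *Two ultrapoints have the same type if and only if they have a common reindexing.*
3. *Let $c$ be a $\{0,1\}$-valued function on ultrapoints that is invariant under reindexing and satisfies $c(\sum_{n:\xi}e_n)=\lim_{n:\xi}c(e_n)$. There are $\beta$ and $C\subseteq P_\beta$ such that $c(e)=1$ exactly when $C\in\operatorname{tp}(e)$.*

For a constant pro-set, (2) is the known fact that a cospan of ultrafilters can be completed to a commutative square [7].

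Now fix a family $z=(z_i)_{i\in I}$ of points of $\mathcal E$, with direct image $z_*\colon\mathbf{Set}^I\to\mathcal E$. An *arrow over $z$* consists of a $\nu$-family $h$ in $I$ and an arrow $s\colon\psi\rightsquigarrow(z_{h(l)})_{l:\nu}$. Its *type* is the ultrafilter of $\psi(z_*2)$ given by
$$\psi(z_*2)\xrightarrow{\ s\ }\int_{l:\nu}z_{h(l)}(z_*2)\xrightarrow{\ \text{counit}\ }2^\nu=2.$$

**Lemma 2.5.** *Consider arrows out of $\psi$ over $z$.*

1. *Every ultrafilter of $\psi(z_*2)$ is a type.*
2. *Two such arrows have the same type if and only if they have a common reindexing over $z$.*
3. *Let $t\colon\psi\rightsquigarrow(z_i)_{i:\mu}$. Then $(h,s)$ has the type of $(\mathrm{id},t)$ if and only if $h$ is a map $\nu\to\mu$ and $s=t[h]$.*

## 3. Exact squares, pointwise

In this section we prove our first main result. Throughout, $\mathcal F$ and $\mathcal G$ are toposes with enough points and $\Psi\colon\mathcal F\to\mathcal G$ is accessible and left exact. We fix $\theta\in\mathrm{Lex}(\mathcal F)$, $\phi\in\mathrm{Lex}(\mathcal G)$ and a natural transformation
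$$\alpha\colon\theta\Rightarrow\phi\Psi .$$

### 3.1. Spaces of factorizations

**Definition 3.1.** A *factorization along $\alpha$* of an arrow $t\colon\theta\rightsquigarrow(z_i)_{i:\mu}$ consists of a map $h\colon\sum_{k:\kappa}\nu_k\to\mu$ and arrows
$$r\colon\phi\rightsquigarrow(y_k)_{k:\kappa},\qquad s_k\colon y_k\Psi\rightsquigarrow(z_{h(k,l)})_{l:\nu_k}$$
such that $(s\cdot r)\circ\alpha=t[h]$. We denote it by $(r,s)$, and the class of all factorizations by $\mathrm{Fact}(t)$.

There are three kinds of *moves* between factorizations, in each of which $h$ is adjusted accordingly:

- *inner reindexing* replaces each $s_k$ by a reindexing;
- *outer reindexing* replaces $(r,(s_k))$ by $(r[g],(s_{g(k')}))$;
- *sliding* relates $(q\cdot r,s)$ to $(r,s\cdot q)$, where the $q_k\colon y_k\rightsquigarrow(y_{km})_m$ are arrows between points of $\mathcal G$.

The *sum* of a $\xi$-family of factorizations $(r_n,s_n)$ of $t$ is the factorization $(\sum_{n:\xi}r_n,(s_{nk}))$.

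**Definition 3.2.** Let $\mathcal M\subseteq\mathrm{Fact}(t)$ be closed under reindexings and sums. A *clopen* of $\mathcal M$ is a function $c\colon\mathcal M\to\{0,1\}$ that agrees on any two members related by a move and satisfies $c(\sum_{n:\xi}F_n)=\lim_{n:\xi}c(F_n)$. We call $\mathcal M$ *connected* if it is nonempty and all its clopens are constant.

The moves correspond to the zig-zags in a composite of profunctors. The sums supply a topology, which cannot be dispensed with.

**Example 3.3.** Let $K$ be a compact Hausdorff space, and let $\alpha$ be the unit of the geometric morphism $\mathrm{Sh}(K)\to\mathbf{Set}$. Up to inner reindexing, a factorization of the identity arrow is an ultrafamily in $K$. Two of them are linked by moves exactly when they have the same limit, and the clopens are those of $K$. For $K=[0,1]$, the unit is invertible although there are continuum many classes under moves.

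### 3.2. The factorization theorem

**Theorem 3.4.** *The transformation $\alpha$ is*

1. *monic if and only if $\mathrm{Fact}(t)$ is nonempty for every arrow $t$ out of $\theta$;*
2. *invertible if and only if $\mathrm{Fact}(t)$ is connected for every arrow $t$ out of $\theta$.*

We first prove a version in which the arrows $s_k$ are replaced by their types. Let $D$ be a Boolean algebra in $\mathcal G$ and $\mathfrak f$ a filter of $\phi(D)$. Given $r\colon\phi\rightsquigarrow(y_k)_{k:\kappa}$ and ultrafilters $p_k$ of $y_k(D)$, put
$$p\cdot r=\{d\in\phi(D)\mid r(d)_k\in p_k\text{ for almost all }k\}.$$
Let $\mathcal Z(\phi,D,\mathfrak f)$ be the class of pairs $(r,p)$ with $\mathfrak f\subseteq p\cdot r$. Outer reindexings, slidings, sums and connectedness are defined by the same formulas as before.

**Proposition 3.5.** *The class $\mathcal Z=\mathcal Z(\phi,D,\mathfrak f)$ is nonempty if and only if $\mathfrak f$ is proper, and connected if and only if $\mathfrak f$ is an ultrafilter.*

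*Proof.* Write $\phi=\operatorname{colim}_\beta\mathcal G(U_\beta,-)$. Let $\Lambda$ consist of the pairs $(\beta,d)$ where $d\colon U_\beta\to D$ represents an element of $\mathfrak f$. Put $(\beta',d')\le(\beta,d)$ if $\beta'\le\beta$ and $d'$ lies below the restriction of $d$. This poset is codirected. For a separating set of points $Y$, define a pro-set on $\Lambda$ by
$$Z_{(\beta,d)}=\{(y,u,p)\mid y\in Y,\ u\in y(U_\beta),\ p\text{ an ultrafilter of }y(D),\ d(u)\in p\}.$$
By (1), the ultrapoints of $Z$ are exactly the members of $\mathcal Z$ whose points lie in $Y$.

If $\mathfrak f$ is improper, $\mathcal Z$ is empty. If it is proper, no $d$ occurring in $\Lambda$ is constantly $0$. Then every $Z_\lambda$ is nonempty, and a germ gives a member of $\mathcal Z$. This proves the first claim.

Each $d\in\phi(D)$ defines a clopen $c_d$, which records whether $d\in p\cdot r$. If $\mathfrak f$ is proper and contains neither $d$ nor $\neg d$, the first claim shows that $c_d$ takes both values. If $\mathfrak f$ is an ultrafilter, every $c_d$ is constant. Any two members of $\mathcal Z$ have their points in a common separating set $Y$. So it remains to show that each clopen $c$ agrees with some $c_d$ on the ultrapoints of $Z$.

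By Lemma 2.4(3), $c$ is given on them by a subset of some $Z_{\lambda_0}$. For $\lambda\le\lambda_0$, let $C_\lambda\subseteq Z_\lambda$ be its preimage. Call $C_\lambda$ *invariant* if
$$(y,u,p\cdot q)\in C_\lambda\iff(y_m,q(u)_m,p_m)\in C_\lambda\text{ for almost all }m\tag{2}$$
for every arrow $q\colon y\rightsquigarrow(y_m)$ between points of $Y$, every $u$, and all ultrafilters $p_m$ of $y_m(D)$.

*Some $C_\lambda$ is invariant.* Otherwise, choose a counterexample $y_\lambda,u_\lambda,q_\lambda,(p_{\lambda m})$ for each $\lambda\le\lambda_0$. The set $Z_\lambda$ itself satisfies (2), so the triple on the left lies in $Z_\lambda$. The germ of these triples is a member $(r,p\cdot q)$ of $\mathcal Z$, and it slides to $(q\cdot r,p)$. The values of $c$ on these two members are the limits over $\lambda$ of the truth values of the two sides of (2). They differ, a contradiction.

*An invariant $C_\lambda$ comes from $\phi(D)$.* Let $\lambda=(\beta,d)$. Taking for $q$ the diagonal arrows in (2), we see that $\{p\mid(y,u,p)\in C_\lambda\}$ is clopen in the Stone space of $y(D)$. It is therefore defined by a unique element $e(y,u)\in y(D)$.

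For an arbitrary $q$, we have $q(e(y,u))_m=e(y_m,q(u)_m)$ for almost all $m$. Otherwise, ultrafilters $p_m$ separating these two elements would violate (2). By Theorem 2.3, $e$ comes from a morphism $U_\beta\to D$. Hence $c=c_e$ on the ultrapoints of $Z$. ∎

*Proof of Theorem 3.4.* Fix $t\colon\theta\rightsquigarrow(z_i)_{i:\mu}$. Let $D=\Psi z_*2$, and let $\mathfrak f_t$ be the filter generated by the image of $\operatorname{tp}(t)$ under $\alpha\colon\theta(z_*2)\to\phi(D)$.

Given $r$ and arrows $s_k$ over $z$, the type of $s\cdot r$ is $\operatorname{tp}(s)\cdot r$. By Lemma 2.5(3), the pair $(r,s)$ is a factorization of $t$ exactly when this type contains $\mathfrak f_t$. We obtain a function
$$\mathrm{Fact}(t)\to\mathcal Z(\phi,D,\mathfrak f_t),\qquad(r,s)\mapsto(r,\operatorname{tp}(s)),$$
which respects moves and sums. By Lemma 2.5(1), it is surjective and every move lifts. By Lemma 2.5(2), two members of a fibre have a common inner reindexing. The two classes therefore have the same clopens, and Proposition 3.5 gives:

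$(\ast)$ $\mathrm{Fact}(t)$ is nonempty if and only if $\mathfrak f_t$ is proper, and connected if and only if $\mathfrak f_t$ is an ultrafilter.

The two "only if" statements follow at once.

For the converses, represent $\alpha$ by a levelwise morphism $W_\beta\to V_\beta$, where $V$ represents $\theta$ and $W$ represents $\phi\Psi$.

Suppose that every $\mathrm{Fact}(t)$ is nonempty. Let $a\neq a'$ in $\theta(A)$ be represented on $V_{\beta_0}$. For each $\beta\le\beta_0$, choose a point $z_\beta$ and an element of $z_\beta(V_\beta)$ on which $a$ and $a'$ differ. The germ $t$ satisfies $t(a)\ne t(a')$. Some reindexing of $t$ factors through $\alpha$, and reindexing is injective. Hence $\alpha(a)\neq\alpha(a')$.

Suppose now that every $\mathrm{Fact}(t)$ is connected. We first note that *two parallel arrows $e,e'$ out of $\phi\Psi$ with $e\alpha=e'\alpha$ are equal.* Indeed, for $t=e\alpha$, both types contain $\mathfrak f_t$. They coincide by $(\ast)$, and Lemma 2.5(3) gives $e'=e[\mathrm{id}]=e$.

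Fix $\beta_0$. There is $\beta\le\beta_0$ for which the two morphisms $W_\beta\times_{V_\beta}W_\beta\rightrightarrows W_{\beta_0}$ agree. If not, we could choose for each $\beta$ a point and an element on which they differ, and the two resulting germs would contradict the previous paragraph.

Hence $W_\beta\to W_{\beta_0}$ factors through the image $V'\subseteq V_\beta$ of $W_\beta$. The characteristic map of $V'$ becomes true in $\phi\Psi(\Omega)$. As $\alpha$ is monic, it is already true in $\theta(\Omega)$, so some transition $V_{\beta'}\to V_\beta$ factors through $V'$. We obtain a morphism $V_{\beta'}\to W_{\beta_0}$ whose composite with $W_{\beta'}\to V_{\beta'}$ is the transition morphism. Thus every element of $\phi\Psi(A)$ represented on $W_{\beta_0}$ is in the image of $\alpha$. ∎

### 3.3. Squares

Consider geometric morphisms
$$\begin{array}{ccc}\mathcal A&\xrightarrow{\ u\ }&\mathcal B\\ {\scriptstyle v}\downarrow&&\downarrow{\scriptstyle x}\\ \mathcal C&\xrightarrow[\ y\ ]{}&\mathcal D\end{array}$$
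and a transformation $\gamma\colon u^*x^*\Rightarrow v^*y^*$. Its mate $x^*y_*\Rightarrow u_*v^*$ is the *base change transformation*.

A *factorization through the square* of an arrow $t\colon x(b)\rightsquigarrow(y(c_i))_{i:\mu}$ consists of a map $h$ and arrows $r\colon b\rightsquigarrow(u(a_k))_k$ and $s_k\colon v(a_k)\rightsquigarrow(c_{h(k,l)})_l$ such that
$$y(s)\cdot(\gamma_{a_k})_k\cdot x(r)=t[h].$$
Sliding is along arrows of $\mathcal A$.

**Corollary 3.6.** *Suppose that $\mathcal A$, $\mathcal B$ and $\mathcal C$ have enough points. The base change transformation is monic if and only if every such $t$ has a factorization through the square. It is invertible if and only if the factorizations of every such $t$ form a connected class.*

*Proof.* Both properties can be checked at the points $b$ of $\mathcal B$. Apply Theorem 3.4 with $\theta=bx^*y_*$, $\phi=bu_*$ and $\Psi=v^*$, and translate by Example 2.2(1). ∎

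**Remark 3.7.** Taking $u=v=f$ and $x=y=\mathrm{id}$ characterizes surjective and connected morphisms. In this case the factorizations of an identity arrow are the virtual retractions by which surjections are described in [22].

## 4. Four classes of geometric morphisms

In this section, $f\colon\mathcal A\to\mathcal B$ is a geometric morphism between toposes with enough points. A fibre of $f$ may have no points, so arrows can only be expected to lift up to a retraction. Retractions already occur in the criterion for a functor to induce an open morphism [13, §C3.1].

### 4.1. Open and locally connected morphisms

For a morphism $V\to W$ in $\mathcal B$, write $\Pi$ for the direct image of $\mathcal B/V\to\mathcal B/W$, and $\Pi'$ for that of $\mathcal A/f^*V\to\mathcal A/f^*W$. Recall that $f$ is *open*, respectively *locally connected*, if and only if all the base change transformations $f^*\Pi\Rightarrow\Pi'f^*$ are monic, respectively invertible [13, §§C3.1, C3.3].

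Let $a$ be a point of $\mathcal A$ and $t\colon f(a)\rightsquigarrow(b_i)_{i:\mu}$. With $\phi=a$, $\Psi=f^*$ and $\alpha=\mathrm{id}$, a factorization of $t$ consists of
$$r\colon a\rightsquigarrow(a_k)_{k:\kappa},\qquad s_k\colon f(a_k)\rightsquigarrow(b_{h(k,l)})_l,\qquad s\cdot f(r)=t[h].$$

**Definition 4.1.** Such a factorization is a *forward lift* if there is a natural transformation $\sigma\colon\int_{i:\mu}b_i\Rightarrow\int_{k:\kappa}f(a_k)$ with
$$\sigma\circ t=f(r)\qquad\text{and}\qquad\Big(\int_{k:\kappa}s_k\Big)\circ\sigma=h^*.$$

Forward lifts are closed under reindexings and sums. They play a role similar to that of the Milnor fibres in local acyclicity [3, Exp. XV].

**Theorem 4.2.** *The morphism $f$ is open if and only if every arrow $f(a)\rightsquigarrow(b_i)$ has a forward lift. It is locally connected if and only if the forward lifts of every such arrow form a connected class.*

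*Proof. Necessity.* Let the pro-objects $U$, $W$ and $V$ represent $a$, $f(a)$ and $\theta=\int_{i:\mu}b_i$. There is a canonical morphism $U\to f^*W$, and $t$ gives a morphism $V\to W$, which we represent levelwise. Let $\phi\in\mathrm{Lex}(\mathcal A)$ be represented by $U\times_{f^*W}f^*V$. An arrow out of $\phi$ is then a pair $(r,\sigma)$ with $\sigma\circ t=f(r)$. The second projection induces $\alpha\colon\theta\Rightarrow\phi f^*$.

As pro-objects,
$$V=\lim_\beta\,W\times_{W_\beta}V_\beta,\qquad U\times_{f^*W}f^*V=\lim_\beta\,U\times_{f^*W_\beta}f^*V_\beta.$$
Consequently $\alpha_X$ is the filtered colimit of the functions
$$\operatorname{Hom}(W\times_{W_\beta}V_\beta,X)\to\operatorname{Hom}(U\times_{f^*W_\beta}f^*V_\beta,f^*X).$$
Each of these is a stalk of the base change transformation for $V_\beta\to W_\beta$, evaluated at $X\times V_\beta$. So $\alpha$ is monic if $f$ is open, and invertible if $f$ is locally connected.

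Apply Theorem 3.4 to the identity arrow $\theta\rightsquigarrow(b_i)$. Its factorizations are the triples $(r,\sigma,s)$ of Definition 4.1. Forgetting $\sigma$ is a surjection onto the forward lifts that respects moves and sums. It therefore preserves nonemptiness and connectedness.

*Sufficiency.* Assume that forward lifts always exist, and fix a morphism $V\to W$ in $\mathcal B$. An arrow across the corresponding square consists of $t\colon f(a)\rightsquigarrow(b_i)$, an element $w\in f(a)(W)$, and an element $v\in\int_i b_i(V)$ over $t(w)$.

A factorization of it is a factorization $F=(r,s)$ of $t$ with a *decoration*: an element $v'\in\int_k f(a_k)(V)$ over $f(r)(w)$ such that $s(v')=h^*v$. Every forward lift has the decoration $\sigma(v)$. So $f$ is open, by Corollary 3.6.

Given any $F=(r,s)$, choose a forward lift $(q_k,s'_k)$ of each $s_k$, with witness $\sigma_k$. Then $F^+=(q\cdot r,s')$ is a forward lift of $t$, with witness $\sigma=(\int_k\sigma_k)\circ h^*$. If $v'$ decorates $F$, an inner reindexing and a sliding link $(F,v')$ to $F^+$ with the decoration
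$$f(q)(v')=\Big(\int_k\sigma_k\Big)(s(v'))=\sigma(v).$$
This does not depend on $v'$.

Let $c$ be a clopen on decorated factorizations. We have shown that $c(F,v')$ depends only on $F$, and that it equals the value of $c$ on some decorated forward lift. Thus $c$ induces a function $\bar c$ on forward lifts, with the same range.

Decorations can be reindexed and summed. A decoration of $(r,s\cdot f(q))$ slides to one of $(q\cdot r,s)$. Hence $\bar c$ is a clopen. If the forward lifts are connected, $c$ is constant, and $f$ is locally connected by Corollary 3.6. ∎

### 4.2. Proper and tidy morphisms

For a filtered category $\mathbb I$ internal to $\mathcal B$, the colimit functor is the inverse image of a section $e$ of the projection $p\colon\mathcal B^{\mathbb I}\to\mathcal B$. Pulling back along $f$ gives $f'\colon\mathcal A^{f^*\mathbb I}\to\mathcal B^{\mathbb I}$ and a section $e'\colon\mathcal A\to\mathcal A^{f^*\mathbb I}$. We use two facts due to Moerdijk and Vermeulen [18, Chs. I, III]; see also [13, §§C3.2, C3.4].

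- The morphism $f$ is *proper*, respectively *tidy*, if and only if $e^*f'_*\Rightarrow f_*e'^*$ is monic, respectively invertible, for every $\mathbb I$, and likewise over every slice of $\mathcal B$.
- Proper and tidy morphisms are stable under pullback. The base change transformations for $f_*$ in their pullback squares are monic, respectively invertible.

Let $(a_i)_{i:\mu}$ be points of $\mathcal A$ and $t\colon b\rightsquigarrow(f(a_i))_{i:\mu}$. With $\theta=\phi=bf_*$ and $\Psi$, $\alpha$ identities, a factorization of $t$ consists of
$$r\colon b\rightsquigarrow(f(a'_k))_{k:\kappa},\qquad s_k\colon a'_k\rightsquigarrow(a_{h(k,l)})_l,\qquad f(s)\cdot r=t[h].$$

**Definition 4.3.** Such a factorization is a *backward lift* if there are arrows $\rho_k$ from $f(a'_k)$ to constant families at $b$ such that:

1. $\rho\cdot r$ is a diagonal arrow of $b$;
2. for almost all $k$, the arrows $f(s_k)$ and $t\cdot\rho_k$ have a common reindexing over $(f(a_i))_{i\in I}$.

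Backward lifts are closed under reindexings and sums.

**Theorem 4.4.** *The morphism $f$ is proper if and only if every arrow $b\rightsquigarrow(f(a_i))$ has a backward lift. It is tidy if and only if the backward lifts of every such arrow form a connected class.*

*Proof. Necessity.* Put $\phi=bf_*$ and $D_1=a_*2$. The type $\mathfrak t$ of $t$ is an ultrafilter of $\phi(D_1)$, and it transposes to a homomorphism $f_*D_1\to b_*2$. Form the pushout of Boolean algebras in $\mathcal A$:
$$D=D_1\otimes_{f^*f_*D_1}f^*b_*2 .$$
Let $\mathfrak d\subseteq b(b_*2)$ be the type of the identity arrow of $b$, and let $\mathfrak f$ be the filter it generates in $\phi(D)$.

For a point $a'$, an ultrafilter of $a'(D)$ is a pair of ultrafilters that agree on $a'(f^*f_*D_1)$. By Lemma 2.5, it is a pair $(\operatorname{tp}(s),\operatorname{tp}(\rho))$ such that $f(s)$ and $t\cdot\rho$ have a common reindexing. Given $r$ and a family $p$ of such pairs, the condition $\mathfrak f\subseteq p\cdot r$ says that $\rho\cdot r$ has type $\mathfrak d$, that is, that it is diagonal. In that case $f(s)\cdot r$ has type $\mathfrak t$, so $(r,s)$ is a factorization of $t$.

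Thus every member of $\mathcal Z(\phi,D,\mathfrak f)$ determines a backward lift up to inner reindexing, and every backward lift arises in this way. A clopen on backward lifts therefore induces a clopen on $\mathcal Z(\phi,D,\mathfrak f)$ with the same range. By Proposition 3.5, it suffices to show that $\phi(D)/\mathfrak f$ is nontrivial if $f$ is proper, and is $2$ if $f$ is tidy.

Let $j\colon\mathcal A_b\to\mathcal A$ and $\pi\colon\mathcal A_b\to\mathbf{Set}$ be the projections of the fibre over $b$. For a Boolean algebra $E$ in $\mathcal A$ and a filter $\mathfrak g$ of $\phi(E)$, there are homomorphisms
$$\phi(E)/\mathfrak g\to(\pi_*j^*E)/\mathfrak g\to\pi_*(j^*E/\mathfrak g).$$
Both are injective if $f$ is proper and bijective if $f$ is tidy. For the first, this is base change. For the second, note that $\pi$ is proper, respectively tidy, and that a quotient by a filter is a filtered colimit of quotients by principal filters, which left exact functors preserve.

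Since $b(b_*2)/\mathfrak d=2$, the definition of $D$ gives $j^*D/\mathfrak f\cong j^*D_1/\mathfrak t$. We obtain homomorphisms
$$\phi(D)/\mathfrak f\longrightarrow\pi_*(j^*D_1/\mathfrak t)\longleftarrow\phi(D_1)/\mathfrak t=2,$$
both injective in the proper case and bijective in the tidy case. The claim follows.

*Sufficiency.* Assume that backward lifts always exist. By Example 2.2(2), the backward lifts of an arrow for a slice of $f$ are those of the underlying arrow for $f$. So it suffices to treat a filtered category $\mathbb I$ in $\mathcal B$. The topos $\mathcal A^{f^*\mathbb I}$ has enough points, since it receives a surjection from a slice of $\mathcal A$.

An arrow across the square has the form $\tilde t\colon e(b)\rightsquigarrow(f'(\tilde a_i))$. Put $t=p(\tilde t)$. By Example 2.2(3), a factorization of $\tilde t$ through the square is a factorization $F=(r,s)$ of $t$ with a *decoration*: arrows
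$$w_k\colon ef(a'_k)\rightsquigarrow(f'(\tilde a_{h(k,l)}))_l\quad\text{with}\quad p(w_k)=f(s_k),\quad w\cdot e(r)=\tilde t[h].$$
After an inner reindexing, a backward lift satisfies $f(s_k)=(t\cdot\rho_k)[g_k]$ for some maps $g_k$. It then has the decoration $w_k=(\tilde t\cdot e(\rho_k))[g_k]$. So $f$ is proper, by Corollary 3.6.

Given any $F=(r,s)$, choose a backward lift $(r',s')$ of the arrow $r$, with $f(s'_m)=(r\cdot\rho_m)[g_m]$. Then $F^+=(r',s\cdot s')$ is a backward lift of $t$, because
$$f(s\cdot s'_m)=(t[h]\cdot\rho_m)[g_m\otimes\mathrm{id}],$$
where $g_m\otimes\mathrm{id}$ applies $g_m$ to the first index. If $w$ decorates $F$, an outer reindexing and a sliding link $(F,w)$ to $F^+$ with the decoration
$$w\cdot ef(s'_m)=(\tilde t[h]\cdot e(\rho_m))[g_m\otimes\mathrm{id}].$$
This does not depend on $w$.

Let $c$ be a clopen on decorated factorizations. For a backward lift $F$, let $\bar c(F)$ be the value of $c$ on any decorated inner reindexing of $F$. This is well defined: any two inner reindexings have a common one, and the value does not depend on the decoration. The construction of $F^+$ shows that $\bar c$ has the same range as $c$.

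Decorations can be reindexed and summed. A decoration of $(f(q)\cdot r,s)$ slides to one of $(r,s\cdot q)$. Hence $\bar c$ is a clopen. If the backward lifts are connected, $c$ is constant, and $f$ is tidy by Corollary 3.6. ∎

**Example 4.5.** Let $X$ be a sober space and $f\colon\mathrm{Sh}(X)\to\mathbf{Set}$. Up to inner reindexing, the backward lifts for $(a_i)_{i:\mu}$ are the ultrafamilies in its set $L$ of limits. By Lemma 2.4(3), a clopen is given by a subset of $L$, and invariance under sliding says that this subset is open and closed in $L$. Hence *global sections on $X$ preserve filtered colimits if and only if every ultrafilter on $X$ has a nonempty connected set of limits.*

## 5. Exponentiable toposes, algebraically

In this section we first consider ultraproducts of objects of a topos. We then use Theorem 3.4 to pass to its points.

### 5.1. Continuous categories as ultracategories

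Call a category *meet-continuous* if it has small limits and filtered colimits, and filtered colimits commute with finite limits. Every topos is meet-continuous. In such a category, the formula of Section 2.1 defines reduced products along arbitrary filters, and there are canonical *Fubini morphisms*
$$\int_{(i,j):\sum_{i:\mu}\nu_i}A_{ij}\longrightarrow\int_{i:\mu}\int_{j:\nu_i}A_{ij}.\tag{3}$$

**Definition 5.1.** A meet-continuous category *is an ultracategory* if (3) is invertible whenever $\mu$ and the $\nu_i$ are ultrafilters.

This is the condition for its ultraproducts to form a pseudoalgebra, that is, an ultracategory in the sense of [2]. The axioms of [15] do not require this invertibility.

Recall that a category $C$ with filtered colimits is *continuous* if the colimit functor $K\colon\mathrm{Ind}(C)\to C$ has a left adjoint [14].

**Theorem 5.2.** *For a meet-continuous category $C$, the following are equivalent:*

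1. *$C$ is an ultracategory;*
2. *the Fubini morphisms are invertible for all filters;*
3. *products distribute over filtered colimits: for filtered diagrams $A_i\colon J_i\to C$, the morphism*
$$\operatorname*{colim}_{(j_i)\in\prod_iJ_i}\ \prod_iA_i(j_i)\to\prod_i\operatorname{colim}A_i$$
*is invertible.*

*If $C$ is locally presentable, they are also equivalent to:*

4. *$C$ is continuous.*

The new implication is (1)⇒(3). The relation between (3) and (4) is known [1, 14]. For lattices, the theorem is the classical description of continuity by lim-inf convergence [8, Ch. III].

The proof rests on the following lemma, proved in Appendix B. Related reductions to finite limits and ultraproducts are known for classes of structures; see [23].

**Lemma 5.3.** *Let $K$ be a functor between meet-continuous categories that preserves finite limits, filtered colimits and ultraproducts. Then $K$ preserves all small limits.*

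*Proof of Theorem 5.2.* For (3)⇒(2), distribute the outer products on the right of the Fubini morphism over the inner colimits. The implication (2)⇒(1) is trivial.

Assume (1). The category $\mathrm{Ind}(C)$ is closed in $[C^{\mathrm{op}},\mathbf{Set}]$ under small limits and filtered colimits. So it is meet-continuous, and its Fubini morphisms are invertible. The functor $K$ preserves filtered colimits. It preserves finite limits because $C$ is meet-continuous. Condition (3) says that $K$ preserves products, so by Lemma 5.3 it suffices to show that
$$K\int_{i:\mu}M_i\to\int_{i:\mu}KM_i\tag{4}$$
is invertible for all ind-objects $M_i$.

Write $\mathrm y$ for the Yoneda embedding, and call an ind-object *basic* if it has the form $\int_{j:\nu}\mathrm yA_j$. Its image under $K$ is $\int_{j:\nu}A_j$. If all the $M_i$ are basic, (4) is a Fubini morphism of $C$, hence invertible. Both sides of (4) preserve equalizers. So it suffices to write each ind-object as an equalizer of basic ones.

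Let $M=\operatorname{colim}_j\mathrm yA_j$ over a directed poset, and let $\nu$ be an ultrafilter containing all its principal up-sets. Put $P=\int_{j:\nu}\mathrm yA_j$. Both $P$ and $P^\nu$ are basic. The transition morphisms induce a cocone $\iota_j\colon\mathrm yA_j\to P$. We claim that
$$M\longrightarrow P\rightrightarrows P^\nu$$
is an equalizer, where the two morphisms are $\delta$ and $\int_j\iota_j$.

This can be checked pointwise, in $\mathbf{Set}$. There the first function is injective, since every member of $\nu$ is cofinal. An element $x=(x_j)_j$ of $P$ is equalized exactly when $x=\iota_j(x_j)$ for almost all $j$, that is, when it comes from $M$. This proves (3).

Finally, let $C$ be locally $\kappa$-presentable. If $K$ has a left adjoint, it preserves products, which is (3). Conversely, (3) says that $K$ preserves all limits. Let $C_\kappa$ be the subcategory of $\kappa$-presentable objects. Restriction $R\colon\mathrm{Ind}(C)\to\mathrm{Ind}(C_\kappa)$ has a fully faithful left adjoint $L$. We have $K\cong KLR$, since both functors preserve filtered colimits and agree on representables.

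As $R$ preserves limits and $RL\cong\mathrm{id}$, the accessible functor $KL$ preserves limits. It has a left adjoint by the adjoint functor theorem, and so does $K\cong KLR$. ∎

A topos is exponentiable in the 2-category of toposes if and only if it is a continuous category [14], [13, §C4.4]. We deduce:

**Corollary 5.4.** *A Grothendieck topos is exponentiable if and only if it is an ultracategory.*

**Remark 5.5.** The categories in (4) are the retracts of locally finitely presentable categories by functors preserving filtered colimits, and with such functors they form a cartesian closed 2-category (cf. [14]). Theorem 5.2 identifies them as pseudoalgebras for reduced products. This gives a 2-category of the kind conjectured in [2, §4.2], although it does not contain all pseudoalgebras.

### 5.2. Interpolation

**Definition 5.6.** Let $t\colon x\rightsquigarrow(z_{ij})$ be an arrow between points of a topos, indexed by a sum $\sum_{i:\mu}\nu_i$. An *interpolation* of $t$ consists of maps $u\colon\kappa\to\mu$ and $v_k\colon\rho_k\to\nu_{u(k)}$, and arrows
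$$r\colon x\rightsquigarrow(y_k)_{k:\kappa},\qquad s_k\colon y_k\rightsquigarrow(z_{u(k),v_k(l)})_{l:\rho_k},$$
such that $s\cdot r=t[u\otimes v]$, where $(u\otimes v)(k,l)=(u(k),v_k(l))$.

Interpolations are particular factorizations of $t$ along the identity of $x$, and they are closed under reindexings and sums. They form the fibre over $t$, taken up to reindexing, of the composition operation. This operation is the multiplicator of the lax algebra of points [2, §5].

**Theorem 5.7.** *A topos $\mathcal E$ with enough points is exponentiable if and only if the interpolations of every arrow indexed by a sum form a connected class.*

*Proof.* More generally, take an arrow $t\colon x\rightsquigarrow(z_n)_{n:\xi}$ and a map $g\colon\xi\to\sum_{i:\mu}\nu_i$. Let $\mathrm{Int}(t,g)$ be the class of factorizations of $t$ along the identity for which $gh$ has the form $u\otimes v$. The interpolations of Definition 5.6 are the case $g=\mathrm{id}$.

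*Step 1: $\mathcal E$ is exponentiable if and only if every $\mathrm{Int}(t,g)$ is connected.* Let $(U_\beta)$ represent a point $x$. The functor $x\circ\int_\mu$ on $\mathcal E^I$ is represented by the objects $U_\beta\times I_0$, for $I_0\in\mu$. By (1), an arrow from it to a family $((i_k,y_k))_{k:\kappa}$ of points of $\mathcal E^I$ exists only if $k\mapsto i_k$ is a map $\kappa\to\mu$. In that case, such arrows correspond to arrows $x\rightsquigarrow(y_k)$, by restriction along the diagonal.

Put $J=\sum_iJ_i$, where $J_i$ carries $\nu_i$. Take for $\alpha$ the stalk at $x$ of the Fubini morphism, with
$$\phi=x\circ\int_\mu,\qquad\Psi=\Big(\int_{\nu_i}\Big)_{i\in I}\colon\mathcal E^J\to\mathcal E^I.$$
By the previous paragraph, an arrow out of the domain of $\alpha$ is a pair $(t,g)$. Fubini morphisms commute with diagonals, so its class of factorizations is $\mathrm{Int}(t,g)$. A sliding between two members of this class keeps the index in $I$ fixed, so the moves agree too. The claim follows from Theorem 3.4 and Corollary 5.4.

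*Step 2: it suffices to consider $g=\mathrm{id}$.* Assume that all classes $\mathrm{Int}(t,\mathrm{id})$ are connected, and fix $(t,g)$. The *shape* of a member of $\mathrm{Int}(t,g)$ is its indexing datum $w=(\kappa,(\rho_k),h)$. Shapes are precisely the members of $\mathrm{Int}(\delta,g)$ for the unique point of $\mathbf{Set}$. By Step 1 applied to $\mathbf{Set}$, they form a connected class.

For a shape $w$, let $\mathrm{Int}_w\subseteq\mathrm{Int}(t,g)$ consist of the members whose shape is a reindexing of $w$. It is the image of the connected class $\mathrm{Int}(t[h],\mathrm{id})$. In particular, every $\mathrm{Int}(t,g)$ is nonempty. A clopen $c$ on $\mathrm{Int}(t,g)$ takes a single value $\bar c(w)$ on $\mathrm{Int}_w$. It remains to show that $\bar c$ is a clopen on shapes.

If $w'$ is a reindexing of $w$, then $\mathrm{Int}_{w'}\subseteq\mathrm{Int}_w$. A sum of members of the classes $\mathrm{Int}_{w_n}$ belongs to the class of $\sum_n w_n$. Hence $\bar c$ respects reindexings and sums.

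A sliding relates the two bracketings of a triple sum:
$$w=\Big(\sum_{k:\kappa}\lambda_k,\ (\rho_{km}),\ h\Big),\qquad w'=\Big(\kappa,\ \Big(\sum_{m:\lambda_k}\rho_{km}\Big)_k,\ h\Big).$$
Choose $(r,s)\in\mathrm{Int}_{w'}$. The index ultrafilter of each $s_{k'}$ comes with a map $v_{k'}$ to one of the sums $\sum_{m:\lambda_k}\rho_{km}$. Choose $(q_{k'},s'_{k'})\in\mathrm{Int}(s_{k'},v_{k'})$. Then $(r,s'\cdot q)\in\mathrm{Int}_{w'}$ slides to $(q\cdot r,s')\in\mathrm{Int}_w$. Thus $\bar c(w)=\bar c(w')$. ∎

The theorem of Möbus and Pisani says that a space is exponentiable when interpolations exist. For its topos of sheaves, they must also be connected. This accounts for the discovery in [14] that a locally compact space need not have an exponentiable topos.

**Example 5.8.** Let $X$ have isolated points $z_{nj}$ for $n,j\in\mathbb N$, points $y_n^0$ and $y_n^1$, and a point $x$. A basic neighbourhood of $y_n^\varepsilon$ consists of that point and cofinitely many $z_{nj}$. A basic neighbourhood of $x$ consists of $x$ and all points with sufficiently large $n$. This space is sober and locally compact.

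For a nonprincipal ultrafilter $\mu$ on $\mathbb N$, consider the arrow $x\rightsquigarrow(z_{nj})$ indexed by $\sum_{n:\mu}\mu$. In an interpolation, almost every intermediate point is some $y^{\varepsilon_k}_{u(k)}$, and $\lim_k\varepsilon_k$ is a nonconstant clopen. So $\mathrm{Sh}(X)$ is not exponentiable.

## Appendix A. Deferred proofs from Section 2

*Proof of Lemma 2.4.* (1) Given an ultrafilter $\mathfrak p$, consider the pairs $(\beta,C)$ where $C\subseteq P_\beta$ represents a member of $\mathfrak p$. Put $(\beta',C')\le(\beta,C)$ if $\beta'\le\beta$ and the transition maps $C'$ into $C$. The sets $C$ are nonempty and form a pro-set on this codirected poset. Any germ of it gives an ultrapoint of $P$ of type $\mathfrak p$.

(2) Reindexing preserves types. Conversely, let $e$ and $e'$ have the same type, with index ultrafilters $\nu$ on $L$ and $\nu'$ on $L'$. Choose representing functions $e_\beta$ and $e'_\beta$. For $L_0\in\nu$ and $L'_0\in\nu'$, the set
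$$\{(l,l')\in L_0\times L_0'\mid e_\beta(l)=e'_\beta(l')\}$$
is nonempty, because $e_\beta(L_0)$ and $e'_\beta(L_0')$ both belong to the common type.

Any finitely many of these sets contain a further one. To find it, take an index below all the given ones, and shrink $L_0$ and $L_0'$ so that the relevant transition equations hold everywhere. An ultrafilter on $L\times L'$ containing all these sets gives a common reindexing.

(3) By (1) and (2), $c$ is induced by a function on the Stone space of $\operatorname{colim}_\beta2^{P_\beta}$. The type of a sum is the limit of the types. So this function preserves limits along ultrafilters and is continuous. It is therefore given by an element of the Boolean algebra. ∎

*Proof of Lemma 2.5.* The functor $\psi z_*$ is represented by a pro-object of $\mathbf{Set}^I$, that is, by a pro-set $P$ over $I$. We have $\psi(z_*2)=\operatorname{colim}_\beta2^{P_\beta}$. By Example 2.2(1) and formula (1), arrows over $z$ are the ultrapoints of $P$, with $h$ given by projection to $I$. The two notions of type agree, so the first two claims follow from Lemma 2.4.

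For the third, suppose that $(h,s)$ has the type of $(\mathrm{id},t)$. Considering preimages of subsets of $I$ shows that $h$ is a map $\nu\to\mu$. Each $t_\beta$ is represented by a section of $P_\beta\to I$ on a large set, and the image of this section belongs to the common type. So almost every $s_\beta(l)$ lies in that image, and hence equals $t_\beta(h(l))$. Thus $s=t[h]$. The converse is immediate. ∎

## Appendix B. Deferred proofs from Section 5

*Proof of Lemma 5.3.* Products are codirected limits of finite products, so it suffices to treat codirected limits. We express these by equalizers and ultraproducts in any meet-continuous category.

Let $(B_j)$ be a codirected diagram, and let $\nu$ be an ultrafilter containing all principal down-sets. Put $P=\int_{j:\nu}B_j$. The transition morphisms $B_{j'}\to B_j$, for $j'\le j$, induce a cone $\pi_j\colon P\to B_j^\nu$. We claim that
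$$\lim_jB_j\xrightarrow{\ \ell\ }P\rightrightarrows\int_{j:\nu}B_j^\nu\tag{5}$$
is an equalizer. Here $\ell$ is induced by the projections, and the parallel morphisms are $d_0=\int_j\delta_{B_j}$ and $d_1=(\int_j\pi_j)\circ\delta_P$.

Clearly $d_0\ell=d_1\ell$. Every $J_0\in\nu$ is coinitial, so $\lim_jB_j\to\prod_{j\in J_0}B_j$ is monic. Hence $\ell$ is a filtered colimit of monomorphisms, and is monic. Each $\delta_{B_j}$ is likewise a filtered colimit of monomorphisms, hence monic.

The pullback $Q$ of $d_0$ and $d_1$ is the filtered colimit, over $J_0\in\nu$, of the objects
$$Q_{J_0}=\Big(\prod_{j\in J_0}B_j\Big)\times_{\prod_{j\in J_0}B_j^\nu}P .$$
A generalized element $((x_j),x)$ of $Q_{J_0}$ satisfies $\delta x_j=\pi_jx$ for all $j\in J_0$. The $\pi_j$ form a cone, and $\delta$ is natural and monic. So $(x_j)$ is a cone on $J_0$, and comes from $\lim_jB_j$.

Since $\ell$ is monic, it follows that the first projection $Q\to P$ factors through $\ell$. The equalizer of $d_0$ and $d_1$ factors through that projection. This proves the claim.

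The parallel pair in (5) is built from transition morphisms, ultraproducts and diagonals. Therefore $K$ carries it to the corresponding pair for $(KB_j)$. As $K$ preserves equalizers, the canonical morphism $K\lim_jB_j\to\lim_jKB_j$ is invertible. ∎
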